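\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dif}{\,\mathrm{d}}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\fin}{f_{\rm in}}
\newcommand{\Fin}{F_{\rm in}}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Ge}{\Gamma_{\!e}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lv}{\langle v\rangle}
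\newcommand{\lvv}{\langle v_0\rangle}

\begin{document}
\title[Kinetic Fokker-Planck equations in rough domains]{Regularity of kinetic Fokker-Planck equations in rough domains: the sharp threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how smooth a bounded domain must be for solutions of kinetic Fokker-Planck equations with bounded measurable coefficients to be H\"older continuous up to the boundary. The answer is the same for the inflow, diffuse, Maxwell and specular conditions. In $C^{1,\kappa}$ domains, global H\"older estimates hold if $\kappa>1/2$. If $\kappa=1/2$, they hold on bounded sets of velocities, and the exponent may degenerate at infinity. If $\kappa<1/2$, solutions may be discontinuous.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
This paper studies how the smoothness of the wall affects the boundary regularity of solutions to
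\begin{align}\label{FP}
(\p_t+v\cdot\nabla_x)f=\nabla_v\cdot(A\nabla_vf)+B\cdot\nabla_vf+cf+s.
\end{align}
Here $z=(t,x,v)$ ranges over $(0,T)\times\Omega\times\R^d$, and $\Omega\subset\R^d$ is a bounded domain, always at least of class $C^1$. The coefficients are measurable, $A$ is symmetric, and for some $\Lambda>1$,
\begin{align}\label{H}
\Lambda^{-1}I_d\le A\le\Lambda I_d,\qquad |B|+|c|\le\Lambda.
\end{align}
Zhu \cite[Theorem~1.1]{Zhu} proved well-posedness and global H\"older estimates for \eqref{FP} in $C^{1,1}$ domains, under inflow, diffuse and specular conditions. We find the exact range of the classes $C^{1,\kappa}$ in which that theorem is true.

\subsection{Main results}
\subsubsection{Phase boundaries}
Let $n_x$ be the outward unit normal at $x\in\p\Omega$. Set $\OO:=\Omega\times\R^d$ and $\Gamma:=\p\Omega\times\R^d$. The outgoing, incoming and grazing sets $\Gamma_+,\Gamma_-,\Gamma_0$ are the parts of $\Gamma$ where $n_x\cdot v$ is positive, negative and zero. We write
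\[
\OO_T:=(0,T)\times\OO,\quad \Sigma_T:=[0,T]\times\Gamma,\quad \Sigma_T^\pm:=[0,T]\times\Gamma_\pm,\quad \Sigma^0_T:=[0,T]\times\Gamma_0.
\]
The trace of $f$ on $\Sigma_T$ is $\gamma f$, and its restrictions to $\Sigma_T^\pm$ are $\gamma_\pm f$. With $\lv:=(1+|v|^2)^{1/2}$, we put $\|u\|_m:=\|\lv^mu\|_{L^\infty}$, the norm being taken over the set where $u$ is defined.

\subsubsection{Boundary conditions}
We impose $f|_{t=0}=\fin$ and
\begin{align}\label{BC}
\gamma_-f=a\,\RR f+\M\,\Upsilon[f]+g\quad\text{in }\Sigma_T^-,
\end{align}
where
\[
\RR f(t,x,v):=\gamma f\big(t,x,v-2(n_x\cdot v)n_x\big),\qquad
\Upsilon[f](t,x):=\int_{\R^d}\gamma f\,(n_x\cdot v)_+\dif v.
\]
Fix $\beta\in(0,1]$. We assume that $a\in C^\beta([0,T]\times\p\Omega)$, that $\M\in C^\beta(\Sigma_T)$ with $\|\M\|_q<\infty$ for all $q\ge0$, and that one of the following holds:
\begin{itemize}
\item[(D)] \emph{damped reflection:} $0\le a\le a_0$ for a constant $a_0<1$;
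\item[(S)] \emph{specular reflection:} $a=1$, $\M=0$ and $g=0$.
\end{itemize}
Case (D) contains the inflow condition ($a=\M=0$), diffuse reflection ($a=g=0$), and Maxwell's condition with a variable positive accommodation coefficient $1-a$.

\subsubsection{Statement of the main theorems}
All H\"older spaces refer to the Euclidean distance. A constant is \emph{universal} if it depends only on $d,T,\Lambda,m,\beta,\kappa,\Omega,a,\M$.

\begin{theorem}\label{thm}
Let $\p\Omega\in C^{1,\kappa}$ with $\kappa\in[1/2,1]$. Assume \eqref{H} and either {\rm(D)} or {\rm(S)}. Let $m\ge0$, with $m>d+1$ if $\M\not\equiv0$, and suppose that $\mathcal D:=\|\fin\|_m+\|s\|_m+\|g\|_m$ is finite.
\begin{itemize}
\item {\rm(Well-posedness)} There is a unique weak solution of \eqref{FP}, \eqref{BC} with $f|_{t=0}=\fin$ and $\|f\|_m<\infty$. It satisfies $\|f\|_m\le C\mathcal D$ with $C$ universal.
\end{itemize}
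Suppose further that $\mathcal D':=\mathcal D+[\fin]_{C^\beta(\OO)}+[g]_{C^\beta(\Sigma_T^-)}$ is finite, and that $\fin$ satisfies \eqref{BC} at $t=0$.
\begin{itemize}
\item {\rm(Global H\"older regularity)} If $\kappa>1/2$ and $m>0$, there are universal $\alpha\in(0,1)$ and $C>0$ such that
\[
[f]_{C^\alpha(\OO_T)}\le C\mathcal D'.
\]
\item {\rm(The critical case)} If $\kappa=1/2$, then for each $R\ge1$ there are $\alpha_R\in(0,1)$ and $C_R>0$, depending only on $R$ and the universal parameters, such that
\[
[f]_{C^{\alpha_R}(\OO_T\cap\{|v|<R\})}\le C_R\mathcal D'.
\]
\end{itemize}
\end{theorem}

Both regularity statements are optimal, for each boundary condition and already for constant coefficients.

\begin{theorem}\label{sharp}
Let $d\ge2$, $A=I_d$, $B=0$ and $c=s=g=0$. There are bounded domains $\Omega_0$, of class $C^{1,1/2}$, and $\Omega_1$, of class $C^{1,\kappa}$ for every $\kappa<1/2$, with the following property. For either domain and every boundary condition of type {\rm(D)} or {\rm(S)}, there is a Schwartz function $\fin$, vanishing for $x$ near the boundary, whose solution
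\begin{enumerate}
\item[(i)] belongs to $C^\alpha(\OO_T)$ for no $\alpha>0$, if $\Omega=\Omega_0$;
\item[(ii)] has no limit at some point of $(0,T)\times\Gamma_0$, if $\Omega=\Omega_1$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{C1}
Well-posedness needs only $\p\Omega\in C^1$ in case (D), and also in case (S) when $m=0$; see Propositions~\ref{wpD} and~\ref{wpS}. So the solution in (ii) exists and is bounded. Note also that Theorem~\ref{thm} has the same weight on the solution and on the data, whereas the estimates of \cite{Zhu} lose powers of $\lv$. The condition $m>d+1$ is the one that makes $\Upsilon[f]$ finite.
\end{remark}

\subsection{Background and related work}
\subsubsection{Boundary regularity}
For the interior theory with rough coefficients we refer to \cite{GIMV,GM}. H\"older estimates up to the boundary are due to Zhu \cite{Zhu} and Silvestre \cite{Sil}, for boundaries of class at least $C^{1,1}$. Kim and Weidner \cite{KW2} recently treated Maxwell's condition with constant $a\in(0,1)$ in $C^{2,\eps}$ domains. They also showed that the best exponent tends to zero as $a\to1$, which explains why (D) and (S) are kept apart. For regular coefficients and domains, the optimal exponents are found in \cite{RW,KW1,KW2}. We know of no earlier H\"older estimate at the grazing set for a class $C^{1,\kappa}$ with $\kappa<1$.

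\subsubsection{The exponent $1/2$}
During a time $r^2$, a particle with grazing velocity $v_0$ travels a distance $r^2|v_0|$, and diffusion displaces it by $r^3$. Over that distance the wall leaves its tangent plane by $(r^2|v_0|)^{1+\kappa}$. The two effects balance at $\kappa=1/2$, where their ratio is $|v_0|^{3/2}$. Niebel and Valentini \cite{NV} found the same threshold in a different problem, that of the natural $L^2$ trace inequality for bounded velocities.

\subsubsection{Inflow and damped reflection}
Here we combine known ideas with a geometric lemma that replaces the flattening of the boundary. Truncations of the solution are extended by zero, as in \cite{Sil}. The regularity of $\Upsilon[f]$ comes from estimates on $\Gamma_+$, as in \cite{Zhu}. The factor $a_0<1$ makes the oscillation of the incoming data contract, as in \cite{KW2}.

\subsubsection{Specular reflection}
This is the main difficulty. The known proofs reflect the solution across a flattened boundary. Flattening creates a drift containing the curvature, which is now only a distribution. We work instead with the curved wall, using cut-off functions that are invariant under the reflection. Their transport derivatives are singular, and we absorb them by a Hardy inequality. Multipliers made of the normal velocity and a power of the distance were used for such a purpose in smooth domains by Carrapatoso and Mischler \cite{CM}. Kinetic Hardy inequalities, with the slope of the wall mollified at a scale depending on the distance, appear in \cite{NV}.

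The specular counterexample rests on two distinct billiard trajectories that reach the same grazing point after infinitely many collisions. Trajectories with accumulating collisions go back to Halpern \cite{Hal}.

\subsection{Notations}
We write $Y:=\p_t+v\cdot\nabla_x$ and
\[
Q_r(z_0):=\{z:\ t_0-r^2<t\le t_0,\ |x-x_0-(t-t_0)v_0|<r^3,\ |v-v_0|<r\},\qquad Q_r:=Q_r(0).
\]
For $r\le1$, the change of variables
\begin{align}\label{scaling}
(t,x,v)\longmapsto(t_0+r^2t,\ x_0+r^3x+r^2tv_0,\ v_0+rv)
\end{align}
maps $Q_1$ onto $Q_r(z_0)$, preserves \eqref{H}, and multiplies the source by $r^2$. The \emph{data} of a solution $f$ are the function on $\Ge:=(\{0\}\times\OO)\cup\Sigma_T^-$ given by $\fin$ and $\gamma_-f$. Suprema, infima and oscillations are essential ones. The letters $C,N$ denote universal constants that may change from line to line. We write $X\lesssim X'$ for $X\le CX'$, and $X\approx X'$ if also $X'\lesssim X$.

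\subsection{Organization of the paper}
Section~\ref{weaksec} collects facts on weak solutions. Section~\ref{inflow} estimates a solution in terms of its data and reduces the regularity problem to the grazing set. Theorem~\ref{thm} is proved in Section~\ref{damped} in case (D), and in Section~\ref{specular} in case (S). Appendix~\ref{counter} proves Theorem~\ref{sharp}.

\section{Bounded weak solutions}\label{weaksec}
\subsection{Renormalization}
Given $S\in L^\infty(\OO_T)$ and $\Fin\in L^\infty(\OO)$, consider
\begin{align}\label{FS}
YF=\nabla_v\cdot(A\nabla_vF)+B\cdot\nabla_vF+S,\qquad F|_{t=0}=\Fin.
\end{align}
Equation \eqref{FP} is the case $S=cf+s$.

\begin{definition}
A \emph{weak solution} of \eqref{FS} is a pair $(F,\gamma F)\in L^\infty(\OO_T)\times L^\infty(\Sigma_T)$ with $\nabla_vF\in L^2_{\rm loc}(\overline{\OO_T})$ such that, for $\chi(\iota)=\iota$ and all $\varphi\in C_c^1([0,T)\times\overline\OO)$,
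\begin{multline}\label{ren}
\int_{\Sigma_T}(n_x\cdot v)\chi(\gamma F)\varphi-\int_{\{0\}\times\OO}\chi(\Fin)\varphi+\int_{\OO_T}\varphi\chi''(F)A\nabla_vF\cdot\nabla_vF\\
=\int_{\OO_T}\big[\chi(F)Y\varphi-A\nabla_v\chi(F)\cdot\nabla_v\varphi+\varphi B\cdot\nabla_v\chi(F)+\chi'(F)S\varphi\big].
\end{multline}
\end{definition}

The next lemma is a version of \cite[Lemma~2.5]{Zhu}. It has a short proof in our setting.

\begin{lemma}\label{trace}
A weak solution satisfies \eqref{ren} for every $\chi\in C^2(\R)$. Moreover, in any open set $U\subset\R^{1+2d}$, the values of $\gamma F$ and $\Fin$ lie almost everywhere between $\inf_{U\cap\OO_T}F$ and $\sup_{U\cap\OO_T}F$.
\end{lemma}

\begin{proof}
By a partition of unity, we may work in an interior ball, or in a chart where $\Omega$ lies above a $C^1$ graph. Put $F_\eps(t,x,v):=\int F(t,x+\eps y,v)\eta(y)\dif y$, where $\eta$ is a mollifier supported in an inward cone. Then $F_\eps$ is smooth in $x$ up to the boundary, and
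\[
YF_\eps=\nabla_v\cdot(A\nabla_vF)_\eps+(B\cdot\nabla_vF+S)_\eps,\qquad F_\eps|_{t=0}=(\Fin)_\eps.
\]
Locally $F_\eps\in L^2_{t,x}H^1_v$ and $\p_tF_\eps\in L^2_{t,x}H_v^{-1}$, so the usual chain rule applies. All the mollified terms converge in $L^2_{\rm loc}$.

Test the equation of $F_\eps-F_{\eps'}$ with $(F_\eps-F_{\eps'})\varphi$, where $\varphi\ge0$ and $n_x\cdot v$ has a strict sign on $\Sigma_T\cap\operatorname{supp}\varphi$. This shows that the boundary values of $F_\eps$ form a Cauchy family in $L^2_{\rm loc}$ of $\Sigma_T^\pm\cap\{t<T\}$. They are uniformly bounded and $\Sigma^0_T$ is a null set, so they converge in $L^2_{\rm loc}(\Sigma_T)$. Passing to the limit in the chain rule gives \eqref{ren} with this limit in place of $\gamma F$. The case $\chi(\iota)=\iota$ identifies the limit with $\gamma F$. The last assertion follows because $\gamma F$ is a limit of spatial averages of $F$, and $\Fin$ is a weak limit of time averages.
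\end{proof}

Approximating $\chi(\iota)=\iota_+^2$, we get for $w:=F_+$ and $\varphi\ge0$ the energy inequality
\begin{multline}\label{energy}
\int_{\Sigma_T}(n_x\cdot v)(\gamma F)_+^2\varphi+\frac2\Lambda\int_{\OO_T}|\nabla_vw|^2\varphi\le\int_{\{0\}\times\OO}(\Fin)_+^2\varphi\\
+\int_{\OO_T}\big[w^2Y\varphi+2\Lambda w|\nabla_vw|(|\nabla_v\varphi|+\varphi)+2wS\varphi\big].
\end{multline}

Set $A=I_d$ and $B=0$ outside $\OO_T$. Following \cite{GM}, a bounded function $w$ with $\nabla_vw\in L^2$ is a \emph{subsolution} in a cylinder if
\[
Y\chi(w)\le\nabla_v\cdot(A\nabla_v\chi(w))+B\cdot\nabla_v\chi(w)
\]
in distributions for all convex nondecreasing $\chi\in C^2$. It is a \emph{supersolution} if $-w$ is a subsolution. We call a weak solution $F$ of \eqref{FS} \emph{admissible} in a set $U$ if $S\le0$ almost everywhere in $U\cap\{F>0\}$. Then $F-k$ is admissible too, for any constant $k\ge0$.

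\begin{lemma}[Zero extension]\label{zero}
Let $Q=Q_r(z_0)$ with $t_0\le T$. If $F$ is admissible in $Q$ and its data are nonpositive on $Q\cap\Ge$, then $F_+$, extended by zero outside $\OO_T$, is a subsolution in $Q$.
\end{lemma}

\begin{proof}
For $\chi$ convex and nondecreasing, approximate $\chi(\iota_+)-\chi(0)$ by smooth convex nondecreasing functions vanishing for $\iota\le0$, and use \eqref{ren} with $\varphi\ge0$. The terms on $\Ge$ vanish. The other terms on the left are nonnegative, and the source term is nonpositive.
\end{proof}

\subsection{Interior estimates}
We use two results of the interior theory, namely \cite[Proposition~12 and Theorem~5]{GM}, rescaled by \eqref{scaling}. Their constants depend only on $d,\Lambda$. First, a nonnegative subsolution in $Q_r(z_0)$, $r\le1$, satisfies
\begin{align}\label{bdd}
\sup_{Q_{r/2}(z_0)}w\le Cr^{-(2d+1)}\|w\|_{L^2(Q_r(z_0))}.
\end{align}
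Second, there is $p>0$ such that a nonnegative supersolution in $Q_1$ satisfies the weak Harnack inequality
\begin{align}\label{harnack}
\|U\|_{L^p(Q_\vartheta(-\vartheta',0,0))}\le C\inf_{Q_\vartheta}U,\qquad \vartheta:=\tfrac1{40},\quad\vartheta':=\tfrac{19}{3200}.
\end{align}
We iterate it along curves in the usual way; compare \cite{AEP}.

\begin{lemma}[Propagation of positivity]\label{chain}
Let $K\ge1$ and $z_2\in\R^{1+2d}$, and let $U\ge1$ on a set $E\subset Q_K$ with $|E|\ge1/K$. Suppose that each $z_1\in E$ is joined to $z_2$ by a curve $z(t)=(t,X(t),\dot X(t))$, with $X\in C^{1,1}([t_1,t_2])$, such that
\[
1/K\le t_2-t_1\le K,\qquad|\ddot X|\le K,
\]
and $U$ is a nonnegative supersolution in every $Q_{1/K}(z(t))$. Then $U\ge\theta$ in $Q_\theta(z_2)$ for some $\theta=\theta(d,\Lambda,K)>0$.
\end{lemma}

\begin{proof}
All constants below depend only on $d,\Lambda,K$. Fix $r_*>0$ small, and cover $Q_K$ by Euclidean cubes of side much smaller than $r_*^3/K$. Take the cube containing the largest part of $E$. Choose $z_1$ in that part so that at least half of the part lies at earlier times. Then $|E\cap Q_{\vartheta r_*/4}(z_1)|$ is bounded below.

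Choose $r\in[r_*/2,r_*]$ such that $J:=(t_2-t_1)/(\vartheta'r^2)$ is an integer, and put $z^j:=z(t_1+j\vartheta'r^2)$. Apply \eqref{harnack} in $Q_r(z^{j+1})$. The center of the earlier cylinder differs from $z^j$ by at most $Kr^4$ in $x$ and $Kr^2$ in $v$. For small $r_*$, that cylinder therefore contains $Q_{\vartheta r/2}(z^j)$. Hence $\inf_{Q_{\vartheta r}(z^1)}U$ is bounded below, and $\inf_{Q_{\vartheta r}(z^{j})}U\le C\inf_{Q_{\vartheta r}(z^{j+1})}U$. Since $z^J=z_2$ and $J$ is bounded, the lemma follows.
\end{proof}

\begin{corollary}\label{growth}
For $\mu\in(0,1)$ there is $\theta=\theta(d,\Lambda,\mu)\in(0,1)$ with the following property. Let $0\le w\le1$ be a subsolution in $Q_r(z_0)$, $r\le1$. If $\varrho\le\theta r$ and $|\{w=0\}\cap Q_\varrho(z_0)|\ge\mu|Q_\varrho|$, then $w\le1-\theta$ in $Q_{\theta\varrho}(z_0)$.
\end{corollary}

\begin{proof}
Rescale $Q_\varrho(z_0)$ to $Q_1$. Apply Lemma~\ref{chain} with $U=1-w$, $z_2=0$ and $E=\{w=0\}\cap Q_1\cap\{t\le-\mu/2\}$, taking for $X$ the cubic polynomial with the prescribed end positions and velocities. These curves and their cylinders lie in $Q_{1/\theta}$ if $\theta$ is small.
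\end{proof}

\section{Estimates for inflow boundary problems}\label{inflow}
Any solution solves the inflow problem with its own data. The results of this section thus apply under every boundary condition.

\subsection{Weighted bounds}
In this subsection $\p\Omega$ is only $C^1$.

\begin{proposition}\label{wpin}
For bounded $\fin,s,g$, there is a unique weak solution of \eqref{FP} with $f|_{t=0}=\fin$ and $\gamma_-f=g$. For every $m\ge0$, it satisfies $\|f\|_m\lesssim\|\fin\|_m+\|s\|_m+\|g\|_m$.

Moreover, for each $\eta>0$ there is $\tau>0$, depending only on $\eta,d,\Lambda,m,\Omega$, such that if $\fin=s=0$, then on the time interval $(0,\tau)$,
\begin{align}\label{short}
\|f\|_m\le(1+\eta)\|g\|_m,\qquad\text{and}\qquad\|\Upsilon[f]\|_{L^\infty}\le\eta\|g\|_m\ \text{ if }m>d+1.
\end{align}
\end{proposition}

\begin{proof}
By \cite[Corollary~2.9]{Zhu}, in a Lipschitz domain and for bounded $\fin,s,g$ with bounded support, a weak solution exists and $\|\gamma f\|_0\le\|f\|_0\lesssim\|\fin\|_0+\|s\|_0+\|g\|_0$. For general bounded data we truncate in $v$ and take weak limits, using \eqref{energy} for $\pm f$ to bound the gradients locally.

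Let $0<t_0\le\tau$ and $r\le1$. Let $k$ and $\sigma$ be the suprema in $Q_r(z_0)$ of the absolute values of the data and of $s$, with $\sup\emptyset=0$. Since $c\le\Lambda$, Lemma~\ref{zero} applies to $\pm e^{-\Lambda t}f-k-\sigma t$. The extensions vanish for $t<0$, so \eqref{bdd} gives
\begin{align}\label{localshort}
\sup_{Q_{r/2}(z_0)\cap\OO_T}|f|\le e^{\Lambda\tau}\Big(k+\tau\sigma+\frac{C\sqrt\tau}{r}\sup_{Q_r(z_0)\cap\OO_T}|f|\Big).
\end{align}
Multiply by $\min\{\lv^m,J\}$, which varies by a factor of at most $e^{2mr}$ on $Q_r(z_0)$, and take the supremum over $z_0$. Choose first $r$ and then $\tau$ small, absorb the last term, and let $J\to\infty$. This gives $\|f\|_m\le(1+\eta)(\|\fin\|_m+\|s\|_m+\|g\|_m)$ on $(0,\tau)$. Weak solutions are weakly-$*$ continuous in time, so we can restart at time $\tau$. The bound on $(0,T)$ and uniqueness follow.

Finally, let $m>d+1$ and $\fin=s=0$. For small $\delta$, the velocities with $n_x\cdot v<\delta$ or $|v|>1/\delta$ contribute at most $\eta\|g\|_m/2$ to $\Upsilon[f]$. At the remaining points of $\Sigma_\tau^+$, cylinders of some radius $r(\delta)$ miss $\Sigma_T^-$, by the continuity of $n_x$. There \eqref{localshort} holds with $k=\sigma=0$, so that $|\gamma f|\le C_\delta\sqrt\tau\|g\|_m$. It suffices to decrease $\tau$.
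\end{proof}

\subsection{Local estimates}
From now on $\p\Omega\in C^{1,\kappa}$ with $\kappa\in[1/2,1]$, unless otherwise stated. Thus
\begin{align}\label{geom}
|n_{x_1}-n_{x_2}|\le C|x_1-x_2|^\kappa,\qquad n_{x_1}\cdot(x-x_1)\le C|x-x_1|^{1+\kappa}
\end{align}
for $x_1,x_2\in\p\Omega$ and $x\in\overline\Omega$. Fix a large universal constant $C_*$, and then a small one $c_*$. To a velocity $v_0$ we attach
\[
(L,r_0):=\begin{cases}\big(C_*,\ c_*\lvv^{-(1+\kappa)/(2\kappa-1)}\big)&\text{if }\kappa>1/2,\\[2pt]
\big(C_*\lvv^{3/2},\ c_*\lvv^{-2}\big)&\text{if }\kappa=1/2.\end{cases}
\]
In both cases $r_0\le c_*\lvv^{-2}$, $5Lr_0\le1$, and
\begin{align}\label{scale}
\lvv\,(r^2\lvv)^\kappa\le Lr/C_*,\qquad Q_r(z_0)\subset B_{Cr}(z_0)\qquad\text{for }r\le r_0.
\end{align}
The H\"older exponents below depend on $v_0$ only through $L$. This is the sole difference between the two regularity statements of Theorem~\ref{thm}.

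\begin{lemma}[Exterior density]\label{density}
If $r\le r_0$ and $Q_r(z_0)$ meets $\Sigma_T^-$, then $|Q_{2r}(z_0)\setminus\OO_T|\gtrsim L^{-1}|Q_{2r}|$.
\end{lemma}

\begin{proof}
Let $z_1\in Q_r(z_0)\cap\Sigma_T^-$, so that $Q_r(z_1)\subset Q_{2r}(z_0)$. Write the points of $Q_r(z_1)$ as $t=t_1-\tau$, $x=x_1-\tau v_1+y$. Those with $\tau<r^2/L$ and $n_{x_1}\cdot y>r^3/2$ fill a fraction $\gtrsim1/L$ of the cylinder. For them $n_{x_1}\cdot(x-x_1)>r^3/2$, since $n_{x_1}\cdot v_1<0$. On the other hand, by \eqref{scale},
\[
|x-x_1|^{1+\kappa}\lesssim L^{-1}(r^2\lvv)^{1+\kappa}+r^{3+3\kappa}\le(C_*^{-1}+c_*)r^3.
\]
So $x\notin\overline\Omega$ by \eqref{geom}.
\end{proof}

Let $f$ be a weak solution of \eqref{FP}, and put $\sigma:=\|cf+s\|_0$. For $z_0\in\overline{\OO_T}$ with $t_0>0$, let $\omega(r)$ be the oscillation of $f$ on $Q_r(z_0)\cap\OO_T$. Let $D(r)$ be the oscillation of its data on $Q_r(z_0)\cap\Ge$, or zero if that set is empty. Lemma~\ref{trace} gives $D\le\omega$.

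\begin{proposition}\label{onestep}
There is $\theta\in(0,1)$, depending only on $d,\Lambda$ and an upper bound for $L$, such that for $r\le r_0$,
\begin{align}\label{decay}
\omega(\theta r)\le(1-\theta)\,\omega(r)+\theta D(r)+2\sigma r^2.
\end{align}
If $r\le1$ and $Q_r(z_0)$ misses $\Sigma_T^-$, then \eqref{decay} holds with $\theta=\theta(d,\Lambda)$.
\end{proposition}

\begin{proof}
Let $\mu\le1/2$ be the density from Lemma~\ref{density}; for the second assertion take $\mu=1/2$. Let $\theta_1$ be given by Corollary~\ref{growth}, and put $\varrho:=\theta_1r$. For constants $k_-\le k_+$, the functions
\[
F^\pm:=\pm(f-k_\pm)-\sigma(t-t_0+r^2)
\]
are admissible.

Suppose that $Q_{\varrho/2}(z_0)$ meets $\Ge$. Then $|Q_\varrho(z_0)\setminus\OO_T|\ge\mu|Q_\varrho|$, either by Lemma~\ref{density} or because $t_0<\varrho^2/4$. Let $k_+$ and $k_-$ be the supremum and infimum of the data in $Q_r(z_0)$. By Lemma~\ref{zero} and Corollary~\ref{growth},
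\[
\pm(f-k_\pm)\le(1-\theta_1)\sup_{Q_r(z_0)\cap\OO_T}\pm(f-k_\pm)+\sigma r^2\quad\text{in }Q_{\theta_1\varrho}(z_0)\cap\OO_T.
\]
Adding these gives $\omega(\theta_1^2r)\le(1-\theta_1)\omega(r)+\theta_1D(r)+2\sigma r^2$.

Suppose instead that $Q_{\varrho/2}(z_0)$ misses $\Ge$. Then Lemma~\ref{zero} applies in this cylinder for any $k_\pm$. Let $k_+=k_-$ be a median of $f$ in $Q_{\theta_1\varrho/2}(z_0)\cap\OO_T$. Both extensions vanish on at least half of $Q_{\theta_1\varrho/2}(z_0)$, and we get in the same way $\omega(\theta_1^3r/2)\le(1-\theta_1)\omega(r)+2\sigma r^2$.

Since $0\le D\le\omega$, both cases imply \eqref{decay} with $\theta=\theta_1^3/2$.
\end{proof}

\subsection{Reduction to the grazing set}\label{reduction}
In all H\"older estimates we normalize by
\begin{align}\label{normal}
\|f\|_m+\mathcal D'\le1.
\end{align}
We will repeatedly use the following iteration. Fix $(x_0,v_0)\in\overline\OO$ and $r_1\le1$. Suppose that, for every $t_0\in(0,T]$,
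\begin{align}\label{iter1}
\omega(\theta r)\le(1-\theta)\,\omega(r)+Pr^{\beta'}\quad\text{for }r\le r_1.
\end{align}
Then $\omega(r)\le C'(1+P)(r/r_1)^{3\alpha}$, with $C',\alpha>0$ depending only on $\theta,\beta'$; see \cite[Lemma~8.23]{GT}. For $\eps\le1$, the set $B_\eps(z_0)\cap\OO_T$ lies in the cylinder of radius $C(\lvv\eps)^{1/3}$ centered at $(\min\{t_0+\eps,T\},x_0,v_0)$. After increasing $C'$, we obtain for all $t_0\in[0,T]$ and $\eps>0$,
\begin{align}\label{iter2}
\osc_{B_\eps(z_0)\cap\OO_T}f\le C'(1+P)\big(\lvv r_1^{-3}\eps\big)^\alpha.
\end{align}

We say that $f$ is \emph{regular on} $Z\subset\overline{\OO_T}$ if, for every $R\ge1$,
\[
\osc_{B_\eps(z_0)\cap\OO_T}f\le P_R\,\eps^{\alpha_R}\qquad\text{for all }\eps>0\text{ and }z_0\in Z\text{ with }|v_0|\le R.
\]
Here $P_R,\alpha_R>0$ may depend only on $R$ and the universal parameters. When $\kappa>1/2$, we also require that $\alpha_R=\alpha$ be universal and that $P_R\lesssim R^N$.

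Regularity on $\overline{\OO_T}$ implies both H\"older estimates of Theorem~\ref{thm}. This is clear for $\kappa=1/2$. For $\kappa>1/2$, $m>0$ and $|z-z'|\le1$, it gives
\[
|f(z)-f(z')|\lesssim\min\big\{\lv^N|z-z'|^\alpha,\lv^{-m}\big\}\le|z-z'|^{\alpha m/(m+N)}.
\]

\begin{lemma}\label{outgoing}
Under \eqref{normal}, the trace $\gamma_+f$ is continuous on $\Sigma_T^+$ and equals $\fin$ at $t=0$. There is a universal $\alpha>0$ such that for $z_0,z\in\Sigma_T^+$ and $\delta:=\min\{1,n_{x_0}\cdot v_0\}$,
\[
|\gamma f(z)-\gamma f(z_0)|\lesssim\big(\lvv^7\delta^{-3}|z-z_0|\big)^\alpha.
\]
\end{lemma}

\begin{proof}
On $Q_r(z_0)\cap\Sigma_T$ we have $n_x\cdot v\ge\delta-Cr\lvv^{3/2}$, by \eqref{geom} with exponent $1/2$. Hence
\begin{align}\label{miss}
Q_{r_1}(z_0)\cap\Sigma_T^-=\emptyset\quad\text{for }r_1:=c_*\delta\lvv^{-2}.
\end{align}
For $r\le r_1$, only $\fin$ contributes to $D(r)$, so $D(r)\lesssim r^\beta$. The second part of Proposition~\ref{onestep} gives \eqref{iter1}, and hence \eqref{iter2}, with universal constants. So $f$ has an essential limit at each point of $\Sigma_T^+$, and Lemma~\ref{trace} identifies it.
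\end{proof}

\begin{proposition}\label{reduce}
Assume \eqref{normal}. Suppose that $\gamma_-f=a\RR f+G$, where $\|G\|_{C^{\beta'}(\Sigma^-_T)}\lesssim1$ for a universal $\beta'>0$, and that $\fin$ satisfies this relation at $t=0$. If $f$ is regular on $\Sigma_T^0$, then it is regular on $\overline{\OO_T}$.
\end{proposition}

\begin{proof}
Let $z,z'\in\Sigma_T^+$ have velocities in $B_R$, with $\eps:=|z-z'|\le1$. If $n_x\cdot v\ge\eps^{1/6}$, Lemma~\ref{outgoing} gives $|\gamma f(z)-\gamma f(z')|\lesssim(R^7\eps^{1/2})^\alpha$. Otherwise both points lie within $2\eps^{1/6}$ of the grazing point $(t,x,v-(n_x\cdot v)n_x)$, and we use the hypothesis. So $\gamma_+f$ is H\"older continuous for $|v|<R$, with constants of the type allowed in the definition of regularity.

The reflection is a $C^{1/2}$ map with seminorm $\lesssim R$ on this set, so the same holds for $\gamma_-f=a\RR f+G$. At $t=0$, this function equals $\fin$, by Lemma~\ref{outgoing} and compatibility. The data are therefore H\"older continuous on $\Ge$, with constants of the same type. Now Proposition~\ref{onestep} gives \eqref{iter1} at every point with $r_1=r_0$, and \eqref{iter2} concludes the proof.
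\end{proof}

\section{Damped reflection boundary problems}\label{damped}
In this section we assume (D), and $m>d+1$ if $\M\not\equiv0$.

\subsection{A priori estimates}
\begin{lemma}\label{flux}
If $m>d+1$ and \eqref{normal} holds, then $\|\Upsilon[f]\|_{C^{\beta'}}\lesssim1$ for a universal $\beta'>0$, and $\Upsilon[f]=\Upsilon[\fin]$ at $t=0$.
\end{lemma}

\begin{proof}
Boundedness is clear, and the value at $t=0$ is given by Lemma~\ref{outgoing}. Let $\eps:=|(t,x)-(t',x')|$ be small, and put $R:=\eps^{-\eta}$ with $0<\eta<1/3$. Recall that $|n_x-n_{x'}|\lesssim\eps^{1/2}$. In $\Upsilon(t,x)-\Upsilon(t',x')$, the velocities with $|v|>R$ contribute $\lesssim R^{d+1-m}$. Those with $|v|\le R$ and $n_x\cdot v\le\eps^{1/6}$ contribute $\lesssim R^d\eps^{1/6}$. The others are outgoing at both points, and by Lemma~\ref{outgoing} they contribute $\lesssim R^{d+1}\big((R^7\eps^{1/2})^\alpha+\eps^{1/2}\big)$. For small $\eta$, each bound is a positive power of $\eps$.
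\end{proof}

\begin{proposition}\label{regD}
A weak solution of \eqref{FP}, \eqref{BC} satisfying \eqref{normal} and the compatibility condition is regular on $\overline{\OO_T}$.
\end{proposition}

\begin{proof}
By Lemma~\ref{flux}, $G:=\M\Upsilon[f]+g$ satisfies the hypotheses of Proposition~\ref{reduce}, with some $\beta'\le\beta$. It remains to consider $z_0\in\Sigma_T^0$ with $t_0>0$. Let $r\le r_0/L$. On $Q_r(z_0)\cap\Sigma_T$, \eqref{geom} and \eqref{scale} give $|n_x\cdot v|\le r+CLr/C_*$. The reflection thus maps this set into $Q_{Lr}(z_0)$.

Let $I$ be the interval between the infimum and the supremum of $f$ on $Q_{Lr}(z_0)\cap\OO_T$. By \eqref{BC} and Lemma~\ref{trace}, the values of $\gamma_-f$ in $Q_r(z_0)$ lie within $Cr^{\beta'}$ of the interval $a(t_0,x_0)I+G(z_0)$. If $Q_r(z_0)$ meets $\{0\}\times\OO$, the same is true of the values of $\fin$ there. Indeed, they belong to $I$ and are within $Cr^\beta$ of $k:=\fin(x_0,v_0)$, and compatibility gives $k=a(0,x_0)k+G(0,x_0,v_0)$ by continuity.

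Hence $D(r)\le a_0\,\omega(Lr)+Cr^{\beta'}$, and \eqref{decay} becomes
\[
\omega(\theta r)\le\big(1-\theta(1-a_0)\big)\,\omega(Lr)+Cr^{\beta'}.
\]
This is of the form \eqref{iter1}, so $f$ is regular on $\Sigma_T^0$.
\end{proof}

\subsection{Well-posedness}
\begin{proposition}\label{wpD}
In case {\rm(D)}, the well-posedness statement of Theorem~\ref{thm} holds in every bounded $C^1$ domain.
\end{proposition}

\begin{proof}
For $\|h\|_m<\infty$, let $f_h$ solve the inflow problem with $\gamma_-f_h=h$ and the given $\fin,s$. Solutions of \eqref{BC} correspond to fixed points of the affine map $h\mapsto a\RR f_h+\M\Upsilon[f_h]+g$. By \eqref{short} and Lemma~\ref{trace}, its linear part has norm at most $a_0(1+\eta)+\eta\|\M\|_m$ on the interval $(0,\tau)$. This is less than one for a universal $\eta$. We obtain existence, uniqueness and the estimate on $(0,\tau)$ with $\tau$ universal, and then on $(0,T)$ in finitely many steps.
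\end{proof}

Propositions~\ref{regD} and~\ref{wpD} prove Theorem~\ref{thm} in case (D).

\section{Specular reflection boundary problems}\label{specular}
\subsection{The rescaled wall}
Let $z_0\in\Sigma_T^0$ with $t_0>0$, and let $r\le r_0$. Choose orthonormal coordinates $x=(x',x_d)$ in which $x_0=0$ and $\Omega$ is locally $\{x_d>\psi(x')\}$, with $\psi(0)=0$ and $\nabla\psi(0)=0$. Then $v_0=(v_0',0)$. We pass to the variables \eqref{scaling} and keep the same letters. The wall becomes the moving graph of
\[
h(t,x'):=r^{-3}\psi(r^2tv_0'+r^3x').
\]
On $\{|t|\le6,\ |x'|\le1/r\}$, we have by \eqref{scale}
\begin{align}\label{wall}
h(0,0)=0,\qquad|\nabla_{x'}h|\le1,\qquad|\p_th|\le L,\qquad[\nabla_{t,x'}h]_{C^{1/2}}\le L.
\end{align}
Define the height above the wall and the relative normal velocity by
\[
\rho:=x_d-h(t,x'),\qquad u:=Y\rho=v_d-\p_th-v'\cdot\nabla_{x'}h.
\]
On $\{\rho=0\}$, the original normal velocity equals $-ru/(1+|\nabla_{x'}h|^2)^{1/2}$. Specular reflection is therefore the orthogonal symmetry in the affine hyperplane $\{v:u=0\}$. This hyperplane contains $(\p_th)e_d$, so the reflection preserves $|v-(\p_th)e_d|$.

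Put $\G:=(-1,0]\times B_1\times B_{5L}$. In this section, $X\lesssim_LX'$ means $X\le CL^NX'$.

\begin{lemma}[Local boundedness]\label{specbdd}
In these variables, let $F$ be admissible in $\G$, with $\gamma_-F=\RR F$ and with nonpositive initial data in $\G$. Then $w:=F_+$, extended by zero, satisfies
\[
\sup_{Q_{1/2}}w\lesssim_L\|w\|_{L^2(\G)}.
\]
\end{lemma}

\begin{proof}
We work in $\G\cap\{\rho>0\}$, where $\rho\le3L$.

\smallskip\noindent\emph{Step 1. Cut-off functions and a multiplier.}
Let $p:=(\p_th,\nabla_{x'}h)$, and let $p_\ell$ be its mollification in $(t,x')$ at scale $\ell$. By \eqref{wall}, $|p_\ell-p|\lesssim L\ell^{1/2}$ and $|\nabla_{t,x',\ell}\,p_\ell|\lesssim L\ell^{-1/2}$. Set
\[
\tilde p=(\tilde p_0,\tilde p'):=p_\ell\ \text{ with }\ell=(\rho/3L)^{3/4},\qquad \V:=\rho^{-9/10}u^2+\rho^{-9/20}.
\]
Note that $\V$ is integrable and $1\lesssim_L\V$. Since $Y\ell=3\ell u/(4\rho)$, we have
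\begin{align}\label{pt}
|\tilde p-p|\lesssim_L\rho^{3/8},\qquad|\nabla_{t,x}\tilde p|\lesssim_L\rho^{-5/8},\qquad|Y\tilde p|\lesssim_L\rho^{-3/8}+\rho^{-5/8}|u|.
\end{align}
The exponents are chosen so that
\begin{align}\label{sub}
1+\rho^{-3/8}+\rho^{-5/8}|u|\le1+\V^{5/6}+\V^{1/2}\V^{7/18}\lesssim_L\V^{9/10}.
\end{align}

For $\varrho\in[1/2,1]$, define
\[
\G_\varrho:=\{\rho>0,\ -\varrho<t\le0,\ |x|<\varrho,\ |v-\tilde p_0e_d|<4L\varrho\}.
\]
Since $|\tilde p_0|\le L$, we have $Q_{1/2}\cap\{\rho>0\}\subset\G_{1/2}$ and $\G_1\subset\G$. Given $\varrho<\varrho'\le1$, put $\lambda:=(\varrho'-\varrho)^{-1}$. Take a smooth $\zeta_0:\R\to[0,1]$, equal to one on $(-\infty,\varrho]$ and to zero on $[(\varrho+\varrho')/2,\infty)$, with $|\zeta_0'|\lesssim\lambda$. Let
\[
\zeta:=\zeta_0(-t)\,\zeta_0(|x|)\,\zeta_0\Big(\frac{|v-\tilde p_0e_d|}{4L}\Big),\qquad\Phi:=\rho^{1/10}\tilde u,\qquad\tilde u:=v_d-\tilde p_0-v'\cdot\tilde p'.
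\]
On the wall, $\Phi$ vanishes and $\zeta$ is invariant under the reflection. We have $|\Phi|+|\nabla_v\Phi|\lesssim_L1$ and $|\nabla_v\zeta|\lesssim\lambda$. Also $Y\Phi=\frac1{10}\rho^{-9/10}u\tilde u+\rho^{1/10}Y\tilde u$. Hence \eqref{pt} and \eqref{sub} give
\begin{align}\label{YY}
|Y\zeta|\lesssim_L\lambda\V^{9/10},\qquad\big|Y\Phi-\tfrac1{10}\rho^{-9/10}u^2\big|\lesssim_L\V^{9/10}.
\end{align}

\smallskip\noindent\emph{Step 2. A Hardy inequality.}
We claim that
\begin{align}\label{hardy}
\int_{\G_\varrho}\rho^{-9/20}w^2\lesssim_L\lambda^{10}\int_{\G_{\varrho'}}w^2.
\end{align}
Choose $\eta=1/(CL^N)$ with $\eta|\Phi|\le1/2$, and use $\varphi:=\zeta^{10}(1-\eta\Phi)$ in \eqref{energy}. To justify this, we first use the $C^1$ function $\varphi(t,x+\eps e_d,v)$, multiplied by a nonincreasing cut-off in time near $t=0$. The derivative of that cut-off has the favorable sign. As $\eps\to0$, the translates and their $v$-gradients converge uniformly. Their transport derivatives converge in $L^1$, being dominated by a multiple of $\rho^{-9/10}$. This suffices, because $w$ is bounded.

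The integrand of the boundary term in \eqref{energy} is odd under the reflection, so this term vanishes. The initial term vanishes too, and $wS\le0$. By \eqref{YY} and the Cauchy-Schwarz inequality,
\begin{align}\label{en2}
\int\zeta^{10}\big(|\nabla_vw|^2+\rho^{-9/10}u^2w^2\big)\lesssim_L\lambda\int\zeta^9\V^{9/10}w^2+\lambda^2\int_{\G_{\varrho'}}w^2.
\end{align}
Since $\p_{v_d}u=1$, the function $W:=\zeta^5w$ satisfies
\[
\int\rho^{-9/20}W^2=-2\int\rho^{-9/20}uW\p_{v_d}W\le\int\big(\rho^{-9/10}u^2W^2+|\p_{v_d}W|^2\big).
\]
So the right side of \eqref{en2} also controls $\int\zeta^{10}\V w^2$, which is finite. Young's inequality $\lambda\zeta^9\V^{9/10}\le\eps\zeta^{10}\V+\eps^{-9}\lambda^{10}$, with $\eps=1/(CL^N)$, now yields \eqref{hardy}.

\smallskip\noindent\emph{Step 3. Iteration.}
Inequality \eqref{hardy} applies equally to $(w-k)_+$ for any $k\ge0$. Put $\G^j:=\G_{1/2+2^{-j-1}}$ and $\delta_j:=2^{-30j}\delta_0$. Starting from $k_0:=0$, define
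\[
w_j:=(w-k_j)_+,\qquad E_j:=\|w_j\|_{L^2(\G^j)},\qquad k_{j+1}:=k_j+\sup_{\G^{j+1}\cap\{\rho>\delta_j\}}w_j.
\]
In $\G^{j+1}$ we have $w_{j+1}\le w_j$, and $w_{j+1}=0$ where $\rho>\delta_j$. So by \eqref{hardy},
\[
E_{j+1}^2\le CL^N2^{10j}\delta_j^{9/20}E_j^2\le4^{-j}E_j^2
\]
for a suitable $\delta_0\in(0,1)$ with $\delta_0^{-1}\lesssim_L1$. Thus $E_j\le2^{-j(j-1)/2}E_0$.

By \eqref{pt}, the cylinders of radius $2^{-j}\delta_j/(CL^N)$ centered in $\G^{j+1}\cap\{\rho>\delta_j\}$ are contained in $\G^j$. They miss the wall, so $w_j$ is a subsolution in them by Lemma~\ref{zero}. Then \eqref{bdd} gives $k_{j+1}-k_j\lesssim_L2^{Nj}E_j$, and summing gives $k_\infty:=\lim k_j\lesssim_LE_0$. Finally, $w\le k_\infty$ in $\G_{1/2}\cap\{\rho>\delta_j\}$ for every $j$.
\end{proof}

\subsection{H\"older estimates}
\begin{proposition}\label{regS}
In case {\rm(S)}, a weak solution satisfying \eqref{normal} and the compatibility condition is regular on $\overline{\OO_T}$.
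\end{proposition}

\begin{proof}
By Proposition~\ref{reduce}, it suffices to prove \eqref{iter1} at $z_0\in\Sigma_T^0$, $t_0>0$. We will find $K,J\ge1$ and $\theta'>0$, depending only on $L$ and the universal parameters, such that
\begin{align}\label{specdecay}
\omega(r/2)\le(1-\theta')\,\omega(KJr)+C(KJr)^\beta\qquad\text{for }r\le r_0/(KJ).
\end{align}
The constants will be uniform for bounded $L$.

\smallskip\noindent\emph{Step 1. Curves avoiding the wall.}
Use the variables at scale $r$. Let $H$ be a large universal multiple of $L$, and put $Q^-:=Q_1(-3,3He_d,-He_d)$. Fix $\delta\in(0,1)$, a point $z_1\in Q^-$, and a point $z_2\in\G$ with $\rho(z_2)>\delta$. We join them by a curve $(t,X,\dot X)$, built backward in time in three pieces.

On $[t_2-\tau,t_2]$, with $\tau:=\delta/(CH)$, let $\dot X$ pass affinely from $-He_d$ to $v_2$. There $\rho\ge\delta/2$ and $|X|\le2$, by \eqref{wall}.

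On $[-2,t_2-\tau]$, let $\dot X=-He_d$. Since $H\ge L$, the height $\rho$ is nonincreasing in $t$, so again $\rho\ge\delta/2$.

On $[t_1,-2]$, let $Z(t):=X(t)+tHe_d$ be the cubic that matches positions and velocities at both ends. We have $|Z(t_1)|,|\dot Z(t_1)|<1$ and $\dot Z(-2)=0$, and $Z(-2)$ is within distance $3$ of the segment $[-H,0]e_d$. So $Z$ stays within an absolute distance $C$ of that segment. Consequently $X_d\ge H-C$, and $\rho\ge H-4L-C\ge1$.

The accelerations are bounded in terms of $L$ and $\delta$. The curves, together with cylinders around their points of a radius depending on $L$ and $\delta$, lie in
\[
\mathcal C:=\big((-5,0]\times B_K\times B_K\big)\cap\{\rho>0\}.
\]
Here $K=CL\ge5L$ does not depend on $\delta$.

\smallskip\noindent\emph{Step 2. The case $t_0\ge5r^2$.}
The equation then holds in all of $\mathcal C$. Put $\bar\omega:=\osc_{\mathcal C}f\le\omega(Kr)$. Replacing $f$ by $-f$ if necessary, we may assume that
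\[
U:=f-\inf_{\mathcal C}f+\sigma r^2(t+5)
\]
is at least $\bar\omega/2$ on half of $Q^-$. This function is a nonnegative supersolution in $\mathcal C$. By Step~1 and Lemma~\ref{chain}, $U\ge\theta_\delta\bar\omega$ in $\G\cap\{\rho>\delta\}$, where $\theta_\delta>0$ depends on $L$ and $\delta$.

Now $F:=\theta_\delta\bar\omega-U$ is admissible and satisfies the specular condition. In $\G$, its positive part is at most $\theta_\delta\bar\omega$ and vanishes outside $\{0<\rho\le\delta\}$. By Lemma~\ref{specbdd},
\[
F\le CL^N\delta^{1/2}\,\theta_\delta\bar\omega\quad\text{in }Q_{1/2}\cap\{\rho>0\}.
\]
Fix $\delta$ so that $CL^N\delta^{1/2}\le1/2$. Then $U\ge\theta_\delta\bar\omega/2$ on this set, and hence
\[
\omega(r/2)\le(1-\theta_\delta/2)\,\omega(Kr)+5\sigma r^2.
\]

\smallskip\noindent\emph{Step 3. The case $t_0<5r^2$.}
Return to the original variables. Let $k_+$ and $k_-$ be the supremum and infimum of $\fin$ on $Q_{KJr}(z_0)\cap(\{0\}\times\OO)$, a set which is nonempty by \eqref{wall}. Apply Lemma~\ref{specbdd} at scale $Jr$ to $\pm(f-k_\pm)-\sigma t$. The positive parts are at most $\omega(KJr)$, and they vanish outside a rescaled time interval of length $5/J^2$. So they are at most $CL^NJ^{-1}\omega(KJr)$ in $Q_{Jr/2}(z_0)$. With $J:=4CL^N$, we obtain
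\[
\omega(r/2)\le\tfrac12\omega(KJr)+k_+-k_-+10\sigma r^2.
\]
Since $k_+-k_-\lesssim(KJr)^\beta$, this completes the proof of \eqref{specdecay}.
\end{proof}

\subsection{Well-posedness}
\begin{proposition}\label{wpS}
The well-posedness statement of Theorem~\ref{thm} holds in case {\rm(S)}. For $m=0$ it holds in every bounded $C^1$ domain.
\end{proposition}

\begin{proof}
Let $f$ be a weak solution with $\gamma_-f=a\RR f$ for a constant $a\in[0,1]$. For $k\ge0$, put $F:=\pm e^{-\Lambda t}f-k(1+t)$ and $w:=F_+$. The source $S$ of $F$ satisfies $S\le|s|-k$ where $F>0$, and $(\gamma_-F)_+\le(\RR F)_+$. For $R\ge0$, let $\phi_R(v):=1/\cosh(\lv-R)$, so that $|\nabla\phi_R|\le\phi_R$. In \eqref{energy} take $\varphi=e^{-Ct}\phi_R$ with $C$ large, approximated by means of radial cut-offs in $v$ and nonincreasing ones in $t$. The boundary term is nonnegative, and we get
\begin{align}\label{tail}
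\int_{\OO_T}w^2\phi_R\lesssim\int_\OO(|\fin|-k)_+^2\phi_R+\int_{\OO_T}w\,(|s|-k)_+\phi_R.
\end{align}
The choice $k=\|\fin\|_0+\|s\|_0$ gives $\|f\|_0\lesssim\|\fin\|_0+\|s\|_0$, uniformly in $a$. This proves uniqueness. For existence, let $a\uparrow1$ in the solutions of Proposition~\ref{wpD}. They and their traces are uniformly bounded, and their $v$-gradients are locally bounded in $L^2$ by \eqref{energy}. A weak limit solves the specular problem.

Now let $\kappa\ge1/2$, $a=1$ and $\|\fin\|_m+\|s\|_m\le1$. Fix $z_1\in\Sigma_T^+$ with $0<t_1<T$ and $R:=|v_1|$ large, and take $k:=(R/2)^{-m}$. In $\{|v|>R/2\}$, the function $F$ is admissible and has nonpositive initial data. The integrands on the right of \eqref{tail} vanish there, so
\[
\|w\|_{L^2(\OO_T\cap\{|v-v_1|<2\})}^2\lesssim R^de^{-R/2}.
\]
Let $v_0:=v_1-(n_{x_1}\cdot v_1)n_{x_1}$, with its associated $L$ and $r_0$. Both $L$ and $1/r_0$ are $\lesssim R^N$. If $n_{x_1}\cdot v_1<r_0/4$, apply Lemma~\ref{specbdd} at scale $r_0$ around $(x_1,v_0)$. Otherwise, by \eqref{miss}, cylinders of radius $\gtrsim R^{-N}$ around $(x_1,v_1)$ miss $\Sigma_T^-$, and we apply Lemma~\ref{zero} and \eqref{bdd}. In both cases we center the cylinder at a time slightly later than $t_1$, and find that $w\lesssim R^Ne^{-R/4}$ near $z_1$.

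Therefore $|f|\lesssim R^{-m}$ near $z_1$. It follows that $\|\gamma_-f\|_m=\|\gamma_+f\|_m\lesssim1$, and Proposition~\ref{wpin} gives $\|f\|_m\lesssim1$.
\end{proof}

Propositions~\ref{regS} and~\ref{wpS} complete the proof of Theorem~\ref{thm}.

\appendix
\section{Optimality of the class of domains}\label{counter}
We prove both parts of Theorem~\ref{sharp} together, with a parameter $\nu\in\{0,1\}$. The idea is that a fast particle stays in a thin tube around its billiard trajectory, and so carries the initial value to a grazing point.

\subsection{A barrier}
For $\tau>0$ and $y,w\in\R^d$, let
\[
\mathcal L:=\p_\tau+w\cdot\nabla_y+\Delta_w,\qquad p:=\tau^{-3/2}y,\qquad q:=\tau^{-1/2}w,\qquad\mathcal H:=e^{(|p|^2+|q|^2)/16}.
\]
Since $2p\cdot q-3|p|^2-|q|^2\le-\frac12(|p|^2+|q|^2)$, there is $C_d\ge2$ such that
\[
\tau\mathcal L\mathcal H=\Big(\frac{2p\cdot q-3|p|^2-|q|^2}{16}+\frac d8+\frac{|q|^2}{64}\Big)\mathcal H\le\Big(\frac d8-\frac{|p|^2+|q|^2}{64}\Big)\mathcal H\le C_d-\mathcal H.
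\]
For $\lambda\in(0,1]$, it follows that
\[
J_\lambda:=\tau^\lambda(1-\lambda\mathcal H/C_d)\quad\text{satisfies}\quad\mathcal LJ_\lambda\ge0,\qquad J_\lambda\le\tau^\lambda,\qquad J_\lambda(\tau,0,0)\ge\tau^\lambda/2.
\]
For $t_*,\eps\in(0,1)$, consider the region
\[
\mathcal T_\nu:=\{(\tau,y,w):\ 0<\tau\le t_*,\ \eps\tau^\nu\mathcal H\le C_d\}.
\]

\begin{lemma}\label{barrier}
Let $U$ be a bounded smooth solution of $\mathcal LU=0$ in $\mathcal T_\nu$, equal to a constant $k$ at $\tau=t_*$. Suppose that $U(\tau,0,0)\to U_*$ as $\tau\to0$.
\begin{enumerate}
\item[(a)] If $\nu=1$, then $|U_*-k|\le\eps\sup|U-k|$.
\item[(b)] If $\nu=0$ and $|U-U_*|\le P\tau^\lambda$ in $\mathcal T_0$, with $2\eps\le\lambda\le1$, then $|U_*-k|\le2\eps P/\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\mathcal L\underline U\ge0$, and that $\underline U\le U$ at $\tau=t_*$ and on the lateral boundary $\{\eps\tau^\nu\mathcal H=C_d\}$. Then $\underline U\le U$ in $\mathcal T_\nu$. Indeed, for $\eta,\tau_1>0$, the function $\underline U-U+\eta\tau$ cannot attain its maximum over the compact set $\mathcal T_\nu\cap\{\tau\ge\tau_1\}$ anywhere else, because $\mathcal L$ of it would be nonpositive there. By symmetry, it suffices to bound $U_*$ from below.

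In (a), take $\underline U:=k+\eps(J_1-1)\sup|U-k|$, and note that $J_1-1\le-1/\eps$ on the lateral boundary. On the axis $y=w=0$, we get $U\ge k-\eps\sup|U-k|$.

In (b), suppose that $k':=k-U_*-2\eps P/\lambda$ is positive, and take
\[
\underline U:=U_*+k'J_\eps+(2\eps P/\lambda)J_\lambda.
\]
At $\tau=t_*$ we have $\underline U\le k$. On the lateral boundary, $J_\eps=0$ and $J_\lambda\le-\lambda\tau^\lambda/(2\eps)$, so $\underline U\le U_*-P\tau^\lambda\le U$. On the axis we conclude that $P\tau^\lambda\ge U-U_*\ge k'\tau^\eps/2$. This is impossible as $\tau\to0$.
\end{proof}

\subsection{The domains}
Let $b(\xi):=\xi^{3/2}|\log\xi|^\nu$. For large $j$, put $\xi_j:=2^{-j}$ and $P_j:=(\xi_j,b(\xi_j))$ in the $(x_1,x_2)$-plane. Divided by $b(\xi_j)/\xi_j$, the slopes of the chords from $P_j$ to $P_{j+2},P_{j+1},P_{j-1},P_{j-2}$ tend respectively to
\[
\tfrac76,\qquad2-2^{-1/2},\qquad2^{3/2}-1,\qquad\tfrac73.
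\]
Let $l_j$ be the affine function whose graph passes through $P_j$, with inclination angle equal to the mean of those of $P_{j+2}P_j$ and $P_jP_{j-2}$. These two chords obey the law of reflection in the line $l_j$. The normalized slope of $l_j$ tends to $7/4$, and
\[
2-2^{-1/2}<\tfrac74<2^{3/2}-1.
\]
So the slope of $P_{j+1}P_j$ lies between those of $l_{j+1}$ and $l_j$, with gaps $\approx b(\xi_j)/\xi_j$. Hence, for a fixed $\eta>0$, these two lines cross above a point of $[\xi_{j+1}+3\eta\xi_j,\ \xi_j-3\eta\xi_j]$.

On $[\xi_{j+1},\xi_j]$, define $\psi$ as the convolution of $\max\{l_{j+1},l_j\}$ with an even mollifier of radius $\eta\xi_j$. Put $\psi=0$ on $(-\infty,0]$. Then $\psi$ is convex, smooth for small $\xi>0$, and equal to $l_j$ for $|\xi-\xi_j|\le2\eta\xi_j$. Moreover,
\[
\psi\approx b,\qquad|\psi'|\lesssim b(\xi)/\xi,\qquad|\psi''|\lesssim b(\xi)/\xi^2.
\]
Thus $\psi\in C^{1,1/2}$ if $\nu=0$, and $\psi\in C^{1,\kappa}$ for all $\kappa<1/2$ if $\nu=1$.

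Take a smooth bounded domain with two flat boundary patches, and replace them by the graphs of $\pm\psi$ times a smooth cut-off. This produces $\Omega_\nu$. In suitable orthonormal coordinates, it coincides with $\{x_2>-\psi(x_1)\}$ near one boundary point, and with $\{x_2>\psi(x_1)\}$ near another.

In case (D), we place the origin at the first point and use the straight path $\cc(\xi)=\xi e_1$. In case (S), we place it at the second point and use two paths $\cc$: the polygons through the even and through the odd $P_j$, parametrized by arclength from the origin. Both are billiard trajectories. Fix a small $\ell>0$ such that the points $\cc(\ell)$ lie in $\Omega_\nu$, and are distinct in case (S).

\begin{lemma}[Unfolding]\label{unfold}
Let $\mathcal U:=\{X\in\R^d:0<X_1<2\ell,\ |X-X_1e_1|<\delta b(X_1)\}$ with $\delta$ small. For each path there is a continuous piecewise isometry $\Psi:\mathcal U\to\overline{\Omega_\nu}$ with
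\[
\Psi(\xi e_1)=\cc(\xi),\qquad|\Psi(X)|\lesssim X_1,\qquad|D\Psi(X)e_1-e_1|\lesssim b(X_1)/X_1,
\]
and with the following property. If $f$ is a weak solution in the setting of Theorem~\ref{sharp}, then $\hat f(t,X,v):=f(t,\Psi(X),D\Psi(X)v)$ is a smooth solution of $Y\hat f=\Delta_v\hat f$ in $(0,T)\times\mathcal U\times\R^d$.
\end{lemma}

\begin{proof}
In case (D), take the identity; $\mathcal U\subset\Omega_\nu$ because $\psi\approx b$.

In case (S), assign to each segment of the polygon an isometry $I$ of $\R^d$ with $I(\xi e_1)=\cc(\xi)$ on that segment. By the law of reflection, we can arrange that consecutive isometries differ by the symmetry in the hyperplane $\{x_2=l_j(x_1)\}$ at their common vertex $P_j$. If $X_1$ is within $\eta\xi_j$ of the parameter of $P_j$, let $\Psi(X)$ be whichever of the two images lies above this hyperplane. Near $P_j$ the hyperplane coincides with the wall. For the other $X$, use the isometry of the segment.

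The height of the chord $P_{j+2}P_j$ above the graph of $\psi$ is a concave function, and it is $\approx b(\xi_j)$ at $\xi_{j+1}$. So the path stays at distance $\gtrsim b(\xi)$ from the wall, except within $\eta\xi_j/2$ of a vertex $P_j$. For small $\delta$, the two definitions of $\Psi$ therefore match, and $\Psi(\mathcal U)\subset\overline{\Omega_\nu}$. The bounds on $\Psi$ follow from the size of the slopes.

The equation is invariant under isometries. On each interface, the boundary terms coming from the two sides cancel by the specular condition. Hence $\hat f$ is a distributional solution. In both cases it is smooth by H\"ormander's theorem \cite{Ho}.
\end{proof}

\subsection{Proof of Theorem~\ref{sharp}}
Take $\chi\in C_c^\infty(\Omega_\nu)$ equal to one near $\cc(\ell)$ for one path. In case (S), let it vanish near $\cc(\ell)$ for the other path. Take $\chi_1\in C_c^\infty((1/4,4))$ equal to one on $[1/2,2]$. For large $V$, let $f^V$ be the solution with initial datum $\chi(x)\chi_1(|v|/V)$, and set
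\[
t_*:=\ell/V,\qquad z_*:=(t_*,0,-Ve_1)\in(0,T)\times\Gamma_0.
\]
By Propositions~\ref{wpD} and~\ref{wpS}, $\|f^V\|_{d+2}\lesssim V^{d+2}$ in case (D), and $\|f^V\|_0\lesssim1$ in case (S). Suppose that the theorem fails.

If $\nu=1$, this means in particular that every $f^V$ has a limit $f^V(z_*)$ at $z_*$.

If $\nu=0$, consider the Fr\'echet space of Schwartz functions supported in $\operatorname{supp}\chi\times\R^d$. It is the union over $i\ge1$ of the sets of data whose solutions satisfy $[f]_{C^{1/i}(\OO_T)}\le i$. These sets are convex and symmetric, and they are closed by the $L^\infty$ estimate. By Baire's theorem, one of them contains a neighborhood of zero. Every Schwartz seminorm of the datum of $f^V$ grows at most polynomially in $V$. Hence there are $\alpha,C,N$, independent of $V$, such that
\begin{align}\label{baire}
[f^V]_{C^\alpha(\OO_T)}\le CV^N.
\end{align}

For both values of $\nu$, take $\eps:=C_de^{-V^2}$, and for each path define
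\[
U(\tau,y,w):=\hat f^V(t_*-\tau,\ \tau Ve_1+y,\ -Ve_1-w).
\]
Put $\xi:=\tau V\in(0,\ell]$. In $\mathcal T_\nu$ we have $|p|^2+|q|^2\le16(V^2+\nu|\log\tau|)\le48V^2|\log\xi|^\nu$, so that
\[
|y|\le7V^{-1/2}b(\xi),\qquad|w|\le7V^{1/2}b(\xi)/\xi.
\]
For large $V$, the point $\xi e_1+y$ thus lies in $\mathcal U$, and $\mathcal LU=0$ in $\mathcal T_\nu$. Near the top $\{\tau=t_*\}$, the initial datum equals the constant $k:=\chi(\cc(\ell))$. Extending $\hat f^V$ there by $k$ to negative times gives a distributional solution, so $U$ is smooth up to the top.

By Lemma~\ref{unfold}, $U(\tau,y,w)$ is a value of $f^V$, or a limit of such values, at distance $\lesssim Vb(\xi)/\xi$ from $z_*$. Thus $U_*=f^V(z_*)$. If $\nu=0$, then \eqref{baire} gives $|U-U_*|\le CV^{N+2}\tau^{\alpha/2}$. In both cases, Lemma~\ref{barrier} bounds $|U_*-k|$ by a power of $V$ times $e^{-V^2}$. So for each path,
\begin{align}\label{limit}
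f^V(z_*)\longrightarrow\chi(\cc(\ell))\quad\text{as }V\to\infty.
\end{align}

In case (S), the two paths give the limits $1$ and $0$, which is a contradiction. In case (D), the limit is $1$. However, letting $z\to z_*$ in \eqref{BC} and using Lemma~\ref{trace}, we find
\[
(1-a_0)\,|f^V(z_*)|\lesssim V^{-d-3}\,\|\M\|_{d+3}\,\|f^V\|_{d+2}\lesssim V^{-1}.
\]
This contradicts \eqref{limit} and proves Theorem~\ref{sharp}. \qed

\end{document}
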